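\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Shv}{\mathrm{Shv}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fp}{\mathfrak{p}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem*{convention*}{Conventions}

\begin{document}

\title{Effective descent for perfect algebraic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

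\begin{abstract}
We prove that perfectly finitely presented algebraic spaces in characteristic $p$ satisfy effective descent for the arc-topology. In particular, they descend along blow-ups and along arbitrary proper surjections. This was known for vector bundles and for \'etale spaces, and its analog in characteristic zero is false.

We deduce two representability criteria for functors on perfect rings, to which Artin's criteria do not apply. The first reduces representability over any base to the case of a valuation ring of rank $\leq 1$. The second replaces deformation theory by a lifting property for valuation rings. As an application, we show that quotients by universally open equivalence relations exist in characteristic $p$, with no flatness assumption.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the representability of functors that are defined only on perfect $\Fp$-algebras. Such functors are common in $p$-adic geometry; the Witt vector affine Grassmannian \cite{Zhu, BS} is the basic example. Since perfect rings have no nilpotents, one cannot study them with Artin's criteria \cite{ArtinI, ArtinVersal}.

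In compensation, perfect schemes carry very fine subcanonical topologies, in which every proper surjection is a cover. Morphisms, vector bundles and \'etale spaces are known to descend in these topologies. We show that algebraic spaces descend as well. Questions of representability then become local, and can be studied one valuation ring at a time.

\subsection{The descent problem}

Fix a prime $p$. Let $\Perf$ be the category of perfect $\Fp$-schemes that are quasi-compact and quasi-separated (qcqs), and let $\Perf_S$ be the category of those over $S$.

\begin{definition}
\begin{enumerate}
\item A map $Y \to X$ of qcqs schemes is a \emph{$v$-cover} if every point of $X$ with values in a valuation ring lifts to $Y$ after a faithfully flat extension of valuation rings \cite{RydhSub, BS}. It is an \emph{arc-cover} if this holds for valuation rings of rank $\leq 1$ \cite{BM}.
\item An algebraic space over $S \in \Perf$ is \emph{perfectly finitely presented} (pfp) if it is the perfection of an algebraic space of finite presentation over $S$. We write $\Sp(S)$ for the category of such spaces. A functor on $\Perf_S$ is \emph{representable} if it is represented by an object of $\Sp(S)$.
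\end{enumerate}
\end{definition}

\begin{question}
\label{q}
Let $S' \to S$ be a $v$-cover in $\Perf$, for instance the perfection of a proper surjection. Is every descent datum on an object of $\Sp(S')$ effective? In other words, is the representability of a $v$-sheaf a $v$-local condition on the base?
\end{question}

Several cases are known. Rydh \cite[Cor.~5.18]{RydhSub} proved effectivity for \'etale spaces, in any characteristic. Bhatt--Scholze \cite[Th.~4.1]{BS} proved it for vector bundles on perfect schemes. Both results extend to arc-covers, and morphisms of perfect algebraic spaces satisfy arc-descent \cite[Th.~5.6, 5.16, 5.17]{BM}. To our knowledge, the general case was open even for the blow-up of a point. Our main result answers the question and identifies the covers for which descent holds.

\begin{theorem}[Effective descent, \S\ref{ss:proofA}]
\label{A}
The functor $S \mapsto \Sp(S)$ is a stack for the arc-topology on $\Perf$. Conversely, if $\Sp$ satisfies descent along every base change of a map $f$ in $\Perf$, then $f$ is an arc-cover.
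\end{theorem}

The spaces in Theorem~\ref{A} need not be flat, proper or separated, and the cover need not be of finite type.

\begin{remark}
Even for affine schemes, this is not a matter of descending modules. The inclusion $\mathbb{A}^2 \setminus \{0\} \to \mathbb{A}^2$ becomes affine after blowing up the origin, so the descent of an affine morphism need not be affine. In characteristic zero, effectivity fails even up to universal homeomorphism, and already for $\mathbb{G}_a$-torsors (Example~\ref{char0}).
\end{remark}

\subsection{Criteria for representability}

A functor on $\Perf_S$ is \emph{finitary} if it takes cofiltered limits with affine transition maps to filtered colimits. The finitary $v$-sheaves of sets form a topos $\Shv(S)$. We call $F \in \Shv(S)$ \emph{coherent} if there are epimorphisms $U \to F$ and $U' \to U \times_F U$ with $U$ and $U'$ pfp $S$-schemes. This is a boundedness condition on objects and on isomorphisms. Every representable functor is coherent and is an arc-sheaf.

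\begin{theorem}[Valuative criterion for representability, \S\ref{ss:proofB}]
\label{B}
Let $S \in \Perf$, and let $F \in \Shv(S)$ be coherent and an arc-sheaf. Then $F$ is representable if and only if $F \times_S \Spec(V)$ is representable for every complete valuation ring $V$ of rank $\leq 1$ over $S$ with algebraically closed fraction field.
\end{theorem}

It is not enough to test geometric fibers (Example~\ref{fibers}). One consequence of Theorem~\ref{B} is that the diagonal of a coherent arc-sheaf is always representable (Corollary~\ref{diag}). In particular, the fiber appearing in the next statement is a scheme.

\begin{theorem}[Representability via versal charts, \S\ref{ss:proofC}]
\label{C}
Let $k$ be a perfect field with algebraic closure $\bar k$, and let $F \in \Shv(k)$ be coherent. Then $F$ is representable if and only if $F$ is an arc-sheaf and for every $x \in F(\bar k)$ there are a pfp $\bar k$-scheme $U$, a map $U \to F_{\bar k}$ and a point $u \in U(\bar k)$ over $x$ such that:
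\begin{enumerate}
\item The point $u$ is isolated in the fiber of $U \to F_{\bar k}$ over $x$.
\item If $V \supset \bar k$ is a valuation ring with algebraically closed fraction field, then every element of $F(V)$ with special fiber $x$ lifts to a point of $U(V)$ centered at $u$.
\end{enumerate}
\end{theorem}

Here condition (2) plays the role of versality, and arc-descent supplies the openness of versality. Unlike in Artin's criteria, the charts are required to be algebraic rather than formal.

Finally, we apply this to quotients. The quotient by a flat, finitely presented equivalence relation is an algebraic space \cite{ArtinVersal, KM}. In characteristic $p$, Koll\'ar \cite[Th.~6]{Kollar} removed flatness for finite equivalence relations, and Zhu \cite[App.~A]{Zhu} treated free actions of perfect algebraic groups. The next theorem needs no flatness and allows classes of any dimension.

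\begin{theorem}[Quotients by open equivalence relations, \S\ref{ss:proofD}]
\label{D}
Let $X$ be a pfp algebraic space over a perfect field $k$. Let $R \hookrightarrow X \times_k X$ be a pfp equivalence relation whose projections to $X$ are universally open. Then there is a $v$-cover $X \to Y$ of pfp algebraic spaces over $k$ with $R = X \times_Y X$.
\end{theorem}

\subsection{Methods}

Following \cite[\S 2]{BS}, we use flattening to split $v$-descent into the cases of finite covers and blow-ups. For finite covers we adapt Koll\'ar's construction of quotients \cite{Kollar}. A descent datum along a blow-up poses a contraction problem with ample conormal bundle. We solve it using Artin's contraction theorem \cite{ArtinII} and the Frobenius, as Keel does in \cite[Prop.~1.6]{Keel}. A theorem of Bhatt--Mathew \cite{BM} then reduces arc-descent to a gluing statement over valuation rings, which we prove using Ferrand pushouts. For Theorem~\ref{B}, the point is that the assertion ``$F$ is representable over $T$'' is itself a finitary arc-sheaf in $T$, so it can be tested in rank $\leq 1$. The proof of Theorem~\ref{C} uses the \'etale localization of Keel--Mori \cite{KM}.

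\begin{convention*}
Schemes and algebraic spaces are qcqs and, except in Example~\ref{char0}, live over $\Fp$. Closed subsets of perfect spaces carry their reduced structure, which is perfect. A pfp morphism is \emph{proper} if it is separated and universally closed, \emph{quasi-finite} if its geometric fibers are finite, and \emph{finite} if it is both. Equivalently, it is the perfection of a finitely presented morphism with the usual property of that name.

Fields count as valuation rings. A valuation ring is \emph{aic} (absolutely integrally closed) if its fraction field is algebraically closed. Such rings are perfect and strictly henselian, and the class is stable under localization and under quotients by primes. We write $F_T$ for the base change of $F$ to $T$.
\end{convention*}

\section{Finitary sheaves on perfect schemes}

In this section, we recall the descent results that we need, and explain how to compute in $\Shv(S)$ using valuation rings.

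\subsection{The arc-topology}

The results of \cite{BM} are stated for all qcqs schemes. They apply to a functor $\mathcal{F}$ on perfect schemes through $X \mapsto \mathcal{F}(X_\perf)$, since perfection preserves limits and covers.

\begin{theorem}[Bhatt--Mathew]
\label{BM}
Let $S$ be an affine perfect scheme. Let $\mathcal{F}, \mathcal{G}$ be finitary functors on $\Perf_S$, valued in sets or in essentially small categories.
\begin{enumerate}
\item \cite[Prop.~3.8]{BM} $\mathcal{F}$ is a $v$-sheaf if and only if its restriction to pfp $S$-schemes is one.
\item \cite[Th.~4.1]{BM} If $\mathcal{F}$ is a $v$-sheaf, then it is an arc-sheaf if and only if
\begin{equation}
\label{exc}
\mathcal{F}(V) \xrightarrow{\sim} \mathcal{F}(V_\fp) \times_{\mathcal{F}(\kappa(\fp))} \mathcal{F}(V/\fp)
\end{equation}
for every aic valuation ring $V$ over $S$ and every prime $\fp \subset V$.
\item \cite[Prop.~3.32, Cor.~4.12]{BM} A map $\mathcal{F} \to \mathcal{G}$ of $v$-sheaves is an equivalence if it is so on all aic valuation rings. For arc-sheaves, it suffices to test the complete ones of rank $\leq 1$.
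\item \cite[Th.~5.17]{BM} Every qcqs algebraic space defines an arc-sheaf on $\Perf$. The arc-covers are exactly the universally effective epimorphisms of $\Perf$.
\end{enumerate}
\end{theorem}

We also use Rydh's theorem \cite[Th.~3.12]{RydhSub}: a finitely presented $v$-cover of an affine scheme is refined by a finite open covering of a finitely presented proper surjection.

\begin{lemma}
\label{pfp}
\begin{enumerate}
\item A perfect algebraic space $W$ over $S \in \Perf$ is pfp if and only if its functor of points on $\Perf_S$ is finitary. In particular, being pfp is \'etale local on $W$ and on $S$, and $S$-maps between pfp spaces are pfp.
\item The functor $\Sp$ is finitary.
\end{enumerate}
\end{lemma}
\begin{proof}
These facts are standard, cf.~\cite[\S 3]{BS} and \cite[App.~A]{Zhu}. In (1), necessity holds because a space and its perfection have the same perfect points. Conversely, write $W = \varprojlim A_i$ with affine transition maps and $A_i$ finitely presented over $S$ \cite[Th.~D]{RydhApprox}. Then $W = \varprojlim (A_i)_\perf$, so the identity of $W$ factors through some $W' = (A_i)_\perf$. Thus $W$ is the equalizer of two endomorphisms of $W'$. The corresponding maps $W' \rightrightarrows A_i$ factor through one finitely presented term $A'$ of the Frobenius tower of $A_i$, and $W$ is the perfection of the equalizer of $A' \rightrightarrows A_i$.

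In (2), objects spread out because finitely presented algebraic spaces do, and morphisms spread out by (1).
\end{proof}

\subsection{Stalks and pushouts}

By \cite[Cor.~3.9]{BM}, $\Shv(S)$ is the category of $v$-sheaves on pfp $S$-schemes. It is a coherent topos, it contains $\Sp(S)$ as a full subcategory, and $\Shv(T) = \Shv(S)_{/T}$ if $T$ is a pfp $S$-scheme. The objects that we called coherent are its coherent objects in the sense of \cite[Exp.~VI]{SGA4}. They are therefore stable under fiber products, and every covering family of such an object has a finite subcover. All images, quotients and pushouts of sheaves below are formed in $\Shv(S)$.

\begin{lemma}
\label{stalks}
For an aic valuation ring $V$ over $S$, the functor $F \mapsto F(V)$ on $\Shv(S)$ commutes with colimits and finite limits. A map in $\Shv(S)$ is an isomorphism (resp.~an epimorphism) if and only if it is bijective (resp.~surjective) on all such $V$.
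\end{lemma}
\begin{proof}
By Rydh's theorem and the valuative criterion, every pfp $v$-cover of $\Spec(V)$ has a section. Hence $T \mapsto T(V)$ is a point of the site. Its stalk functor is $F \mapsto F(V)$, as $F$ is finitary. Now apply Theorem~\ref{BM} (3) to the given map, resp.~to the inclusion of its image.
\end{proof}

In particular, base change along any map in $\Perf$ preserves epimorphisms and coherent objects.

\begin{lemma}
\label{etale}
Let $U \to F$ be an epimorphism in $\Shv(S)$. If $U$ and $R = U \times_F U$ are representable and $R \to U$ is \'etale, then $F$ is representable. In particular, representability is \'etale local on $S$.
\end{lemma}
\begin{proof}
The \'etale quotient $U/R$ is a perfect qcqs algebraic space. It is pfp by Lemma~\ref{pfp}, and it has the same points as $F$ in aic valuation rings.
\end{proof}

\begin{lemma}
\label{pushout}
Let $G \to F$ be a map in $\Shv(S)$, let $F_0 \subset F$ be a subsheaf, and let $G_0 \subset G$ be its preimage. Suppose that $G(V) \setminus G_0(V) \to F(V) \setminus F_0(V)$ is bijective for all aic valuation rings $V$. Then $F = G \sqcup_{G_0} F_0$.

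The hypothesis holds if $G \to F$ is a proper map of pfp spaces that is an isomorphism outside a pfp closed subspace $F_0$. It is stable under base change along any map $F' \to F$.
\end{lemma}
\begin{proof}
The first claim is immediate from Lemma~\ref{stalks}. For the second, a $V$-point lies in the closed subspace $F_0$ exactly when its generic point does, so the valuative criterion applies. The last claim is clear.
\end{proof}

\section{Contractions and finite quotients}

In this section, we show that two kinds of colimits in $\Shv(k)$ are representable, where $k$ is a perfect field. A \emph{model} of a pfp $k$-space $W$ is a $k$-space $A$ of finite type with an identification $A_\perf \simeq W$. The Frobenius twists $A^{(p^n)}$, $n \in \mathbb{Z}$, are again models of $W$. Given a map $W \to W'$ and models of both sides, the map is induced by a map of models after twisting either the source or the target.

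\subsection{Contractions}

We use two existence theorems. The first extends results of Ferrand and of Temkin--Tyomkin.

\begin{theorem}[{Ferrand pushouts, \cite[Th.~1.8]{AHHR}}]
\label{ferrand}
Let $W_0 \to W_1$ be a closed immersion and $W_0 \to W_2$ an affine map of qcqs algebraic spaces. The pushout $W$ exists among qcqs algebraic spaces, and it is geometric: $W_1 \to W$ is affine, $W_2 \to W$ is a closed immersion, and over any affine \'etale $\Spec(B) \to W$ the $W_i$ pull back to affine schemes $\Spec(B_i)$ with $B = B_1 \times_{B_0} B_2$.
\end{theorem}

\begin{theorem}[{Artin, \cite[Th.~3.1, Cor.~6.10]{ArtinII}}]
\label{artin}
Let $A$ and $B$ be algebraic spaces of finite type over $k$. Let $A_1 \subset A$ be an effective Cartier divisor with ideal $J$, and let $f \colon A_1 \to B$ be proper. Assume that:
\begin{enumerate}
\item For every coherent sheaf $M$ on $A_1$, we have $R^1 f_*(M \otimes (J/J^2)^{\otimes n}) = 0$ for $n \gg 0$.
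\item For every $n \geq 1$, the map $f_*(\cO_A/J^n) \times_{f_* \cO_{A_1}} \cO_B \to \cO_B$ is surjective.
\end{enumerate}
Then there are an algebraic space $A'$ of finite type over $k$ containing $B$ as a closed subspace, and a proper map $A \to A'$ that induces $f$ and an isomorphism $A \setminus A_1 \simeq A' \setminus B$.\footnote{No separatedness is required. The formal contraction is defined by the inverse limit of the sheaves of rings in (2), and the fact that it is a formal modification \cite[\S 6]{ArtinII} is \'etale local on $B$. The algebraization step is proved without separation hypotheses in \cite[Tag 0GIB]{Stacks}.}
\end{theorem}

Condition (2) can always be arranged by changing the model $B$.

\begin{proposition}[Perfect contractions]
\label{contract}
Let $A$ and $B$ be algebraic spaces of finite type over $k$, let $A_1 \subset A$ be a closed subspace, and let $f \colon A_1 \to B$ be proper. Assume that one of the following holds:
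\begin{enumerate}
\item $f$ is finite.
\item $A_1$ is an effective Cartier divisor whose conormal bundle is $f$-ample.
\end{enumerate}
Then the pushout $A_\perf \sqcup_{(A_1)_\perf} B_\perf$ in $\Shv(k)$ is representable.
\end{proposition}
\begin{proof}
By Lemma~\ref{pushout}, it suffices to find $A \to A'$ as in the conclusion of Theorem~\ref{artin}, possibly after replacing $B$ by a Frobenius twist.

In case (1), let $A'$ be the Ferrand pushout. The local description shows that $A \to A'$ is an isomorphism outside $B$, that $A_1$ is the preimage of $B$, and that $\cO_{A'} \subset \cO_A \times \cO_B$ is a finite extension. By the Artin--Tate lemma, $A'$ is of finite type.

In case (2), Serre vanishing gives condition (1) of Theorem~\ref{artin}. It also gives a power $q$ of $p$ such that $R^1 f_*(J^n/J^{n+1}) = 0$ for all $n \geq q$. Let $f'$ be the composite of $f$ with the relative Frobenius $B \to B^{(q)}$. The latter is a finite universal homeomorphism, so $f'$ still satisfies (1).

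Since $k$ is perfect, every local function on $B^{(q)}$ pulls back under $f'$ to $a^q$, where $a$ is the pullback of a local function on $B$. Two local lifts of $a$ to $\cO_A$ differ by a section of $J$, so their $q$-th powers agree modulo $J^q$. Thus $a^q$ lifts to $f_*(\cO_A/J^q)$. By the choice of $q$, it then lifts to $f_*(\cO_A/J^n)$ for all $n \geq q$. Hence $f'$ satisfies (2), and Theorem~\ref{artin} applies.
\end{proof}

\subsection{Finite covers}

The next result is a sheaf-theoretic form of \cite[Th.~6]{Kollar}, and the proof follows Koll\'ar's strategy. We include it because we need to allow non-separated spaces.

We first recall quotients by a finite group $G$. Suppose that $G$ acts on a pfp $k$-space $T$, and that the fixed locus of each element is a closed subspace. By \cite[Th.~5.3]{RydhQuot}, there is an affine map $T \to Q$ of algebraic spaces that is \'etale locally on $Q$ of the form $\Spec(C) \to \Spec(C^G)$. We can write $C$ as the perfection of a $G$-stable finitely generated subalgebra $C_0$, and then $C^G = (C_0^G)_\perf$. Thus $Q$ is pfp. The maps $T \to Q$ and $G \times T \to T \times_Q T$ are finite surjections, so $Q$ is also the quotient $T/G$ in $\Shv(k)$.

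\begin{proposition}[Finite quotients]
\label{finite}
Let $Z \to F$ be an epimorphism in $\Shv(k)$. Suppose that $Z$ and $R = Z \times_F Z$ are representable, and that the projections $s,t \colon R \to Z$ are finite. Then $F$ is representable.
\end{proposition}
\begin{proof}
Call a subset of $|Z|$ \emph{saturated} if it is a union of $R$-classes. We may assume that $Z \neq \emptyset$ and, by noetherian induction, that the image in $F$ of every saturated closed subspace other than $Z$ is representable.

Let $V$ be an aic valuation ring with fraction field $K$. Every point of $F(V)$ lifts to $Z(V)$, so the pullback of $Z \to F$ to $\Spec(V)$ is a base change of $s$. Therefore
\begin{equation}
\label{valcrit}
Z(V) = Z(K) \times_{F(K)} F(V).
\end{equation}

Let $d = \dim Z$, and let $\Sigma \subset |Z|$ be the class of the generic point of a component of dimension $d$. Finite maps preserve the dimension of the closure of a point, so $\Sigma$ is a finite set of generic points. Let $n$ be the cardinality of the geometric fibers of $s$ over $\Sigma$. The $n$-fold fiber power $Z \times_F \dots \times_F Z$ is representable and finite over $Z$. Let $\Theta$ be the finite set of its points that lie over $\Sigma$ and have pairwise distinct coordinates, and let $T$ be the closure of $\Theta$. For dimension reasons, $\Theta$ is the full preimage of $\Sigma$ in $T$.

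The symmetric group $\mathfrak{S}_n$ acts on $T$. The fixed loci are closed, because the diagonal $Z \to R$ is a section of the separated map $s$. Thus $Q = T/\mathfrak{S}_n$ is representable, and it maps to $F$ with finite geometric fibers. The identity \eqref{valcrit} passes from $Z$ to $T$, and then to $Q$.

Consider the set of points of $Z$ over which the geometric fiber of $T \times_F Z \to Z$ is not a single $\mathfrak{S}_n$-orbit. It is constructible. It misses $\Sigma$, since the fiber over a point of $\Sigma$ is the set of orderings of an $n$-element set. Its closure $C$ therefore misses $\Sigma$, and so does the saturated closed subset $Z_0 = t(s^{-1}(C))$. By induction, the image $F_0 \subset F$ of $Z_0$ is representable.

The preimage $Q_0 \subset Q$ of $F_0$ is a closed subspace, being the image of the preimage of $Z_0$ in $T$. The map $Q_0 \to F_0$ is quasi-finite and satisfies the valuative criterion of properness, so it is finite. A point of $F(V)$ lies in $F_0(V)$ exactly when its generic point lies in $F_0(K)$. Otherwise its generic point lifts uniquely to $Q(K)$, and by \eqref{valcrit} the point lifts uniquely to $Q(V)$. Lemma~\ref{pushout} now gives $F = Q \sqcup_{Q_0} F_0$. This is representable by Proposition~\ref{contract} (1).
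\end{proof}

\section{The descent theorem}

In this section, we prove Theorem~\ref{A}. We treat covers of finite type over $\Fp$ in \S\ref{ss:h} and valuation rings in \S\ref{ss:exc}, and we combine the two cases in \S\ref{ss:proofA}.

\subsection{Covers of finite type}
\label{ss:h}

For a scheme $X$ of finite type over $\Fp$, we abbreviate $\Shv(X_\perf)$ to $\Shv(X)$, and likewise for base changes.

\begin{proposition}
\label{hdescent}
Let $Y \to X$ be a $v$-cover of schemes of finite type over $\Fp$, and let $F \in \Shv(X)$. If $F_Y$ is representable, then so is $F$.
\end{proposition}
\begin{proof}
By Lemma~\ref{etale} and Rydh's theorem, we may assume that $X$ is affine, reduced and nonempty, and that $Y \to X$ is proper and surjective. By noetherian induction, we may assume that $F_Z$ is representable for every closed $Z \subsetneq X$.

Replace $Y$ by the reduced closure of a finite set consisting of one closed point of each generic fiber. Then $Y \to X$ is finite, flat and surjective over a dense open $U \subset X$. By Raynaud--Gruson flattening \cite[Tag 081R]{Stacks}, there is a blow-up $X' \to X$, with center $Z$ disjoint from $U$, such that the strict transform $Y' \to X'$ is flat. This map is proper, and it is finite and surjective over the dense open $U \subset X'$. Hence it is finite and surjective everywhere. As $F_{Y'}$ is representable, Proposition~\ref{finite} applied to $F_{Y'} \to F_{X'}$ shows that $F_{X'}$ is representable.

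Let $E \subset X'$ be the exceptional divisor. Choose a model of $F_{X'}$ that maps to $X'$, and let $A$ be the closed subspace cut out by the functions supported over $E$. Then $A_1 = A \times_{X'} E$ is an effective Cartier divisor, and its conormal bundle is the pullback of $\cO_E(-E)$. Any point of $F_{X'}$ with values in a valuation ring lies in $F_E$ or in $A_\perf$. So Lemma~\ref{pushout}, applied to $X' \to X$ and pulled back to $F$, gives
\[ F = F_{X'} \sqcup_{F_E} F_Z = A_\perf \sqcup_{(A_1)_\perf} F_Z. \]

The sheaf $F_Z$ is representable by induction. Choose a model $B$ of it such that $(A_1)_\perf \to F_Z$ is induced by a map $f \colon A_1 \to B$. We have closed immersions
\[ (A_1)_\perf \subset F_E = F_Z \times_{Z_\perf} E_\perf \subset F_Z \times_{\Fp} E_\perf. \]
It follows that $f$ is proper and that $A_1 \to B \times_{\Fp} E$ is finite. Since $Z$ is affine, $\cO_E(-E)$ is ample on $E$. Hence the conormal bundle of $A_1$ is $f$-ample, and we conclude by Proposition~\ref{contract} (2).
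\end{proof}

\begin{example}[Failure in characteristic zero]
\label{char0}
Let $X$ be the affine cone over a smooth plane quartic $E$ over $\mathbb{C}$, and let $X' \to X$ be the blow-up of the vertex. Choose a nonzero class
\[ \alpha \in H^1(E, \cO(1)) \subset \bigoplus_{n \geq 0} H^1(E, \cO(n)) = H^1(X', \cO), \]
which is possible since $\cO(1) = \omega_E$. The corresponding $\mathbb{G}_a$-torsor $W \to X'$ restricts to $E \times \mathbb{A}^1$ over $E$. Together with the space $\mathbb{A}^1$ over the vertex, it forms a gluing datum for the blow-up square.

Suppose that this datum were effective up to universal homeomorphism. Then there would be a proper map $W \to W'$ of algebraic spaces whose restriction to $E \times \mathbb{A}^1$ factors through a finite injective map $\mathbb{A}^1 \to W'$. The latter is generically unramified. So, \'etale locally, some function on $W'$ restricts to a function $\varphi(t)$ with $\varphi' \neq 0$, and $\varphi$ extends to the first-order neighborhood of $E \times \mathbb{A}^1$ in $W$. But the obstruction to such an extension is $\varphi'(t) \alpha \neq 0$. In characteristic $p$, this obstruction vanishes for $\varphi = t^p$.
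\end{example}

\subsection{Gluing over a valuation ring}
\label{ss:exc}

\begin{proposition}
\label{excision}
Let $V$ be an aic valuation ring, let $\fp \subset V$ be a prime, and put $\kappa = \kappa(\fp)$. Then the functor $\Sp(V) \to \Sp(V_\fp) \times_{\Sp(\kappa)} \Sp(V/\fp)$ is an equivalence.
\end{proposition}
\begin{proof}
The map $V \to V_\fp \times V/\fp$ is an arc-cover \cite[Cor.~2.9]{BM}. Both factors are epimorphisms of rings, and their tensor product is $\kappa$. Full faithfulness therefore follows from Theorem~\ref{BM} (4).

For essential surjectivity, write $V$ as a filtered union of aic valuation subrings of finite rank \cite[Lem.~2.22]{BM}. By Lemma~\ref{pfp} (2), we may assume that $V$ has finite rank. Let $W_1 \in \Sp(V_\fp)$ and $W_2 \in \Sp(V/\fp)$ be given, with common fiber $W_0$ over $\kappa$. The map $W_0 \to W_1$ is a closed immersion and $W_0 \to W_2$ is affine. Let $W \to \Spec(V)$ be the pushout given by Theorem~\ref{ferrand}. We claim that $W$ is pfp and that its base changes are $W_1$ and $W_2$.

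This is \'etale local on $W$. So let $W = \Spec(B)$ with $B = B_1 \times_{B_0} B_2$, where $B_1$ is pfp over $V_\fp$, $B_2$ is pfp over $V/\fp$, and $B_0 = B_1/\fp B_1 = (B_2)_\fp$. The ring $B$ is perfect, and localizing the fiber product gives $B_\fp = B_1$. The kernel $N$ of the surjection $B \to B_2$ contains $\fp B$ and maps isomorphically onto $\fp B_1$. Since $V$ is perfect, we have $\fp = \fp^2$, and so $N = \fp N \subset \fp B$. Thus $B/\fp B = B_2$.

It remains to prove finiteness. Choose finitely many elements of $B$ whose images generate $B_1$ as a perfect $V_\fp$-algebra and $B_2$ as a perfect $V/\fp$-algebra. Let $C \subset B$ be the perfect $V$-subalgebra that they generate. Every element of $\fp B_1$ is a sum of terms $ac/s$ with $a \in \fp$, $c \in C$ and $s \in V \setminus \fp$. As $V$ is a valuation ring, $a/s$ lies in $\fp$, so this term is the image of $(a/s)c \in C \cap N$. Hence $N \subset C$. Since $C$ also surjects onto $B_2$, we get $C = B$.

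Thus $B$ is the perfection of $V[x_1, \dots, x_m]/I$ for a radical ideal $I$. Since $\Spec(V)$ is finite, $\mathbb{A}^m_V$ is a noetherian topological space. So $I$ is the radical of a finitely generated ideal, and $B$ is pfp.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
\label{ss:proofA}

\begin{proof}
The functor $\Sp$ is finitary by Lemma~\ref{pfp}, and it takes finite disjoint unions to products. Let $Y \to X$ be a $v$-cover of schemes of finite type over $\Fp$. Objects of a topos descend along epimorphisms, so $\Shv(X)$ is the category of descent data on objects of $\Shv(Y)$. By Proposition~\ref{hdescent}, this equivalence restricts to one between the full subcategories of representable objects. Hence $\Sp$ is a $v$-sheaf, by Theorem~\ref{BM} (1). It is an arc-sheaf by Theorem~\ref{BM} (2) and Proposition~\ref{excision}.

Conversely, suppose that $\Sp$ satisfies descent along every base change $Y \to X$ of $f$. Let $W$ be a pfp $\Fp$-scheme. Full faithfulness for the objects $X$ and $W \times X$ says that $\mathrm{Hom}(-,W)$ satisfies the sheaf axiom for $Y \to X$. Every object of $\Perf$ is a limit of such $W$, so $f$ is a universally effective epimorphism. By Theorem~\ref{BM} (4), it is an arc-cover.
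\end{proof}

\begin{corollary}[Representability is local]
\label{local}
Let $S' \to S$ be an arc-cover (resp.~a $v$-cover) in $\Perf$, and let $F$ be an arc-sheaf (resp.~a $v$-sheaf) on $\Perf_S$. If $F_{S'}$ is representable, then so is $F$.
\end{corollary}
\begin{proof}
The canonical descent datum on $F_{S'}$ comes from some $W \in \Sp(S)$. The sheaves $F$ and $W$ have isomorphic descent data, so they are isomorphic.
\end{proof}

\begin{remark}
By \cite[Th.~4.1, 6.4]{BM}, it follows that $A \mapsto \Sp(A_\perf)$ satisfies Milnor excision and formal gluing along finitely generated ideals, for arbitrary $\Fp$-algebras $A$.
\end{remark}

\section{Testing representability on valuation rings}

In this section, we prove Theorem~\ref{B} and apply it to diagonals and to quotients.

\subsection{Proof of Theorem~\ref{B}}
\label{ss:proofB}

\begin{lemma}
\label{spread}
Let $F \in \Shv(S)$ be coherent, and let $T = \varprojlim T_i$ be a cofiltered limit in $\Perf_S$ with affine transition maps. If $F_T$ is representable, then so is $F_{T_i}$ for some $i$.
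\end{lemma}
\begin{proof}
We may assume that the $T_i$ are affine. Since $\Sp$ and $F$ are finitary, there are an index $i$, a space $W \in \Sp(T_i)$ and a map $W \to F_{T_i}$ that becomes an isomorphism over $T$. A map is an isomorphism when it and its diagonal are epimorphisms. So it suffices to show that if a map $G' \to G$ of coherent objects of $\Shv(T_i)$ becomes an epimorphism over $T$, then it does so over some $T_j$.

Choose epimorphisms $U \to G$ and $U' \to G' \times_G U$ with $U$ and $U'$ affine and pfp. Then $U'_T \to U_T$ is a $v$-cover. Being a finitely presented $v$-cover descends to a finite stage of a limit \cite[Lem.~4.5]{BM}. So $U'_{T_j} \to U_{T_j}$ is a $v$-cover for some $j$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Necessity is clear. For sufficiency, we may assume that $S$ is affine. Define a presheaf on $\Perf_S$ by letting $\mathrm{Rep}_F(T)$ be a point if $F_T$ is representable, and empty otherwise. It is finitary by Lemma~\ref{spread}, and it is an arc-sheaf by Corollary~\ref{local}. By hypothesis, the map $\mathrm{Rep}_F \to \ast$ is bijective on complete aic valuation rings of rank $\leq 1$. It is therefore an isomorphism, by Theorem~\ref{BM} (3).
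\end{proof}

\begin{corollary}[Representability of diagonals]
\label{diag}
Let $F \in \Shv(S)$ be coherent and an arc-sheaf.
\begin{enumerate}
\item If $F \to S$ is a monomorphism, then $F$ is a pfp $S$-scheme.
\item If $U$ and $U'$ are pfp $S$-schemes mapping to $F$, then $U \times_F U'$ is a pfp $S$-scheme.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (2) follows from (1), applied over $U \times_S U'$. A pfp monomorphism is separated and quasi-finite, hence representable by schemes. So in (1) it suffices to show that $F$ is representable. By Theorem~\ref{B}, we may assume that $S = \Spec(V)$, with $V$ aic of rank $\leq 1$. If $V$ is a field, then every nonempty $S$-scheme is a $v$-cover of $S$, so $F$ is $\emptyset$ or $S$.

Suppose that $V$ has rank $1$, with fraction field $K$ and residue field $\kappa$. Both fields are pfp over $V$. The spectrum of any valuation ring over $V$ is a $v$-cover of $\Spec(K)$, $\Spec(\kappa)$ or $\Spec(V)$. By Lemma~\ref{stalks}, $F$ is determined by which of these three schemes factor through it. Hence it is one of $\emptyset$, $\Spec(K)$, $\Spec(\kappa)$, $\Spec(K \times \kappa)$ and $\Spec(V)$.
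\end{proof}

\subsection{Quotients that are arc-sheaves}

To apply our criteria to quotients, we must verify \eqref{exc}. For open equivalence relations we use the following variant of the existence of quasi-sections \cite[\S 14.5]{EGA}.

\begin{lemma}
\label{sections}
Let $V$ be an aic valuation ring with residue field $\kappa$, and let $Y$ be an affine pfp $V$-scheme with $Y \to \Spec(V)$ open. Let $y \in Y(\kappa)$, and put $d = \dim_y Y_\kappa$. Suppose that $y$ is an isolated point of the zero locus in $Y_\kappa$ of $f_1, \dots, f_d \in \cO(Y)$. Then $Y \to \Spec(V)$ has a section through $y$ on which all the $f_i$ vanish.

In particular, taking a system of parameters, there is a section through every $y \in Y(\kappa)$.
\end{lemma}
\begin{proof}
We may replace $Y$ by a finitely presented model on which the $f_i$ are defined. Let $\Gamma$ be a component of $Y_\kappa$ of dimension $d$ through $y$. Every open neighborhood of the generic point of $\Gamma$ surjects onto $\Spec(V)$. By quasi-compactness, this point is a specialization of a point of the generic fiber. So $\Gamma$ lies in an integral closed subscheme $Y' \subset Y$ dominating $\Spec(V)$.

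By \cite[Tag 00QK]{Stacks}, every component of $Y'_\kappa$ has the dimension of the generic fiber of $Y'$. As $\Gamma$ is such a component, this dimension is $d$. The map $(f_1, \dots, f_d) \colon Y' \to \mathbb{A}^d_V$ is quasi-finite near $y$, and hence dominant. Since $\mathbb{A}^d_V$ is normal, Zariski's main theorem and going-down give a generization $y' \in Y'$ of $y$ lying over the origin of the generic fiber. The residue field of $y'$ is finite over $\mathrm{Frac}(V)$, hence equal to it. The local ring of $\overline{\{y'\}}$ at $y$ dominates $V$ inside $\mathrm{Frac}(V)$, so it equals $V$. This gives the section.
\end{proof}

\begin{proposition}
\label{quotarc}
Let $X \in \Sp(S)$, and let $R \hookrightarrow X \times_S X$ be a pfp equivalence relation. Suppose that the projections $R \to X$ are proper, or that they are universally open. Then $F = X/R$ is coherent and an arc-sheaf.

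Consequently, $X/R$ is representable if and only if $X_V/R_V$ is representable for every complete aic valuation ring $V$ of rank $\leq 1$ over $S$.
\end{proposition}
\begin{proof}
Coherence is clear, and the last claim will follow from Theorem~\ref{B}. We check \eqref{exc} for $F$. All four rings in \eqref{exc} are aic valuation rings, so on each of them $F$ is the set-theoretic quotient of $X$ by $R$. As $R$ satisfies \eqref{exc}, the map for $F$ is injective.

For surjectivity, let $a \in F(V_\fp)$ and $b \in F(V/\fp)$ agree over $\kappa(\fp)$. As $X$ satisfies \eqref{exc}, it suffices to find lifts to $X$ that agree over $\kappa(\fp)$. The pullbacks of $X \to F$ along $a$ and $b$ are base changes of $R \to X$. In the proper case, choose any lift of $a$, and extend its $\kappa(\fp)$-point to a lift of $b$ by the valuative criterion. In the open case, choose any lift of $b$, and extend its $\kappa(\fp)$-point to a lift of $a$ by applying Lemma~\ref{sections} to an affine \'etale chart.
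\end{proof}

The next two examples show that Theorem~\ref{B} is sharp.

\begin{example}[Fibers do not suffice]
\label{fibers}
Let $V$ be an aic valuation ring of rank $1$. Let $F$ be obtained from $(\mathbb{P}^1_V)_\perf$ by collapsing the special fiber to a point. By Proposition~\ref{quotarc}, $F$ is a coherent arc-sheaf. Its fibers are a perfect line and a point, so they are representable. But $F$ is not, since the fiber dimension of an irreducible scheme of finite type over $V$ cannot drop from $1$ to $0$ \cite[Tag 00QK]{Stacks}.
\end{example}

\begin{example}[$v$-descent does not suffice]
\label{notarc}
Let $S$ be the perfect affine plane over an algebraically closed field, and let $L \subset S$ be a line through the origin. Let $F \subset S$ be the image of $(S \setminus \{0\}) \sqcup L$. Then $F$ is coherent, and the proof of Corollary~\ref{diag} shows that it is representable over every aic valuation ring of rank $\leq 1$. Let $V$ be an aic valuation ring of rank $2$ whose three primes map to the generic point of $S$, the generic point of $L$, and the origin. If $\fp$ is the middle prime, then $\Spec(V_\fp)$ and $\Spec(V/\fp)$ factor through $F$, but $\Spec(V)$ does not. So $F$ is not an arc-sheaf, and in particular it is not representable.
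\end{example}

\section{An application: quotients without flatness}

In this section, we prove Theorem~\ref{C} and deduce Theorem~\ref{D}. Throughout, $k$ is a perfect field.

\subsection{Quasi-finite covers}

We first show that a quasi-finite cover of an arc-sheaf can be made finite \'etale locally. For flat groupoids, this is the localization step of \cite{KM}. Without flatness, the finite part of a cover need not be surjective over an open set, and we use arc-descent to deal with this.

\begin{proposition}
\label{quasifinite}
Let $F \in \Shv(k)$ be coherent and an arc-sheaf. Suppose that there is an epimorphism $U \to F$ with finite geometric fibers, where $U$ is an affine pfp scheme. Then $F$ is representable.
\end{proposition}
\begin{proof}
\emph{Step 1: the sheaf of finite parts.} For a pfp scheme $T$ over $F$, Corollary~\ref{diag} shows that $U_T = U \times_F T$ is a pfp scheme. It is separated and quasi-finite over $T$. Let $H(T)$ be the set of pairs consisting of a map $T \to F$ and an open subscheme of $U_T$ that is finite over $T$. Open subsets and finiteness descend along $v$-covers, so $H \in \Shv(k)$.

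For every $T \to F$, the sheaf $H \times_F T$ is an algebraic space \'etale over $T$. This is \cite[Tag 04QH]{Stacks}, applied to a model of $U_T \to T$. This space is quasi-separated since it is \'etale over a noetherian model of $T$. It is quasi-compact because $T$ has a finite stratification over which $U_T$, and hence $H \times_F T$, is finite \'etale.

In particular, $P = H \times_F U$ and $P \times_H P = P \times_U (U \times_F U)$ are representable, and $P \to H$ is an epimorphism. The universal finite part is an open subspace $Z \subset P$. For every $T \to H$, the space $Z \times_H T$ is finite over $T$. Also, $H$ satisfies \eqref{exc}: the sheaf $F$ does, and the pullback of $H \to F$ to any aic valuation ring is an algebraic space.

\emph{Step 2: specialization is transitive.} Let $|H|$ be the set of geometric points of $H$, up to extension of the field. Write $h \rightsquigarrow h'$ if some point of $H$ with values in an aic valuation ring has generic point $h$ and closed point $h'$. Suppose that $h \rightsquigarrow h'$ and $h' \rightsquigarrow h''$ are realized by $\xi_1 \in H(V_1)$ and $\xi_2 \in H(V_2)$. After extending $V_1$ and $V_2$, we may assume that the residue field $\kappa$ of $V_1$ is the fraction field of $V_2$, and that $\xi_1$ and $\xi_2$ agree in $H(\kappa)$. Then $V = V_1 \times_\kappa V_2$ is an aic valuation ring. By \eqref{exc}, the two points glue to a point of $H(V)$, so $h \rightsquigarrow h''$.

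\emph{Step 3: an open subsheaf with a finite cover.} Let $C \subset |H|$ be the set of points over which $Z \to H$ has empty fiber. Let $C' \supset C$ be the set of specializations of points of $C$. Write $C_P$ and $C'_P$ for their preimages in $|P|$.

The set $C_P$ is open. Points of $H$ with values in aic valuation rings lift to $P$, so $C'_P$ is the saturation of the closure of $C_P$ under the equivalence relation $P \times_H P$. It is therefore constructible, by Chevalley's theorem. By Step 2 it is stable under specialization, so it is closed.

Since $v$-covers are submersive, the preimage of $C'$ in any pfp scheme over $H$ is closed. Its complement thus defines an open subsheaf $H^\circ \subset H$. Put $Z^\circ = Z \times_H H^\circ$, an open subspace of $P$. The base change of $Z^\circ \to H^\circ$ to any pfp space is finite and surjective. By Proposition~\ref{finite}, $H^\circ$ is representable.

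\emph{Step 4: $H^\circ$ covers $F$.} Let $x$ be a geometric point of $F$, and let $h \in |H|$ be given by $x$ and the whole fiber $U_x$. We claim that $h \notin C'$. Consider a point of $H(V)$ with closed point $h$, where $V$ is aic. The corresponding open subscheme $Z_V \subset U_V$ contains the special fiber. As $U \to F$ is an epimorphism, $U_V \to \Spec(V)$ has a section. Its closed point lies in $Z_V$, so the whole section does. Hence the generic point of $\Spec(V)$ does not map to $C$, as claimed.

The base change of $H^\circ \to F$ to any pfp space is therefore \'etale and surjective. By Lemma~\ref{etale}, $F$ is representable.
\end{proof}

\subsection{Proof of Theorem~\ref{C}}
\label{ss:proofC}

\begin{proof}
If $F$ is representable, then it is an arc-sheaf, and an \'etale chart has properties (1) and (2). For the converse, we may assume that $k = \bar k$, by Corollary~\ref{local}. Fix an epimorphism $U_0 \to F$ with $U_0$ an affine pfp scheme.

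Let $(U,u)$ be a chart at $x$. Consider the set of points of $U$ that are isolated in their geometric fiber over $F$. Its preimage under the $v$-cover $U \times_F U_0 \to U$ is the quasi-finite locus of $U \times_F U_0 \to U_0$. So this set is open, and it contains $u$ by (1). Replacing $U$ by an affine neighborhood of $u$ preserves (2). We may thus assume that every chart is affine and has finite geometric fibers over $F$.

Next, we show that the charts cover $F$. Let $V$ be an aic valuation ring over $k$, and lift a given point of $F(V)$ to $U_0(V)$. Choose a valuation of the residue field of $V$ that is centered at a closed point of $U_0$, and let $V' \subset V$ be the composite valuation ring. Then $V'$ is aic, and our point extends to a point of $U_0(V')$ whose special fiber is a $k$-point. By (2), its image in $F(V')$ lifts to one of the charts. Hence so does the given point of $F(V)$.

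By Lemma~\ref{stalks} the charts cover $F$, and by coherence finitely many of them do. Now apply Proposition~\ref{quasifinite} to their disjoint union.
\end{proof}

\begin{remark}
Neither hypothesis can be dropped. The sheaf of Example~\ref{notarc} has charts everywhere, namely $L$ at the origin and $S \setminus \{0\}$ elsewhere. On the other hand, collapsing a line in $\mathbb{P}^2_\perf$ to a point gives a coherent arc-sheaf, by Proposition~\ref{quotarc}. It is not representable, because a curve of positive self-intersection cannot be contracted.
\end{remark}

\subsection{Proof of Theorem~\ref{D}}
\label{ss:proofD}

\begin{proof}
We must show that $F = X/R$ is representable. It is coherent and an arc-sheaf by Proposition~\ref{quotarc}. By Theorem~\ref{C}, it remains to find charts, and for this we may assume that $k = \bar k$. Pulling $R$ back along an \'etale cover, we may also assume that $X$ is affine.

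Let $x \in F(k)$, and lift it to $u \in X(k)$. The fiber $X_x = X \times_F \Spec(k)$ is a pfp scheme, and $X_x \to X$ is a monomorphism. Let $d = \dim_u X_x$. As $u$ is the only point of $X_x$ over $u \in X$, prime avoidance gives $f_1, \dots, f_d \in \cO(X)$ that vanish at $u$ and form a system of parameters for $X_x$ at $u$. Let $U \subset X$ be their zero locus. Then $(U,u)$ satisfies condition (1) of Theorem~\ref{C}.

To check (2), let $V$ be an aic valuation ring over $k$ with residue field $\kappa$, and let $\xi \in F(V)$ have special fiber $x$. The scheme $Y = X \times_{F,\xi} \Spec(V)$ is a base change of $R \to X$, so $Y \to \Spec(V)$ is pfp and open. Its special fiber is $X_x \otimes_k \kappa$. Apply Lemma~\ref{sections} to an affine neighborhood of the point defined by $u$. We obtain a section through this point on which the $f_i$ vanish. This is a lift of $\xi$ to $U(V)$ centered at $u$, as required.
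\end{proof}

\end{document}
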